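\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A classical density functional for water with near-optimal error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a classical density functional for water whose error is bounded for every solute. It combines a reference fluid of finite range $R$ with an attractive mean-field term in the smoothed electric displacement. For rigid point-charge models, its grand potential exceeds the exact one by $O(R^{-3}\ln^4R)$ per unit volume, in every phase and for every orientation-dependent potential. We prove that no functional made of a part of range $R$ and a mean-field term has worst-case error smaller than order $R^{-3}$. Convex functionals of this kind, including local molecular field theory, do not converge uniformly at all. We apply the bounds to hydration of hard spheres and inert gas atoms.
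\end{abstract}
\maketitle

\section{Introduction}
Much of chemistry and nearly all of biology take place in water. The free energy of placing a solute in it is hard to predict, because packing, hydrogen bonding and long-ranged electrostatics all contribute.

Molecular simulation computes this free energy by sampling, at high cost. Continuum theories are cheaper, but their errors are usually known only from tests. Petrosyan, Roundy, Bri\`ere and Arias~\cite{PRBA} fitted a weighted-density functional to bulk water. It describes hard spheres well, but does not determine how to couple to an orientation-dependent potential. Later functionals include orientations~\cite{SA,Ding} and treat hydrophobic solvation more accurately~\cite{Borgis,BC24}.

The most systematic current approach learns the functional of a short-ranged reference fluid from simulation~\cite{Samm} and restores the electrostatics by local molecular field (LMF) theory~\cite{RW,BC25,Thomas}. Its error has been analyzed using moment conditions~\cite{RW09} and a hypothesis of Gaussian fluctuations~\cite{Rogers}. Rigorous local density approximations exist for short-ranged forces and slowly varying densities~\cite{JLM}. We know of no functional for liquid water with a proved error bound for arbitrary solutes.

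In this work, we obtain such a bound by dividing the electrostatics differently. LMF theory treats a repulsive, longitudinal term in mean field. We arrange for that term to be attractive and transverse. The ingredients have precedents. H{\o}ye and Stell~\cite{HS} studied the freedom in the local part of a long-ranged dipolar potential, and Maggs and Rossetto~\cite{Maggs} used transverse fields to make electrostatics local. Mean-field limits for long-ranged tails go back to Lebowitz and Penrose~\cite{LP}. Our estimate of the remainder is a variant of Eldan's log-determinant bound for spin models~\cite{Eldan}. What is new is the resulting functional for water, its uniform error bound, and the lower bounds for competing functionals.

We first construct the functional and bound its error. We then prove the lower bounds and turn to the two applications of Ref.~\cite{PRBA}. All results are analytical.

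\section{Classical density-functional theory}
We use Gaussian units and write $T=1/\beta$ for the thermal energy. A molecule has state $x=(\vec r,\omega)$, the position of its oxygen and its orientation. The measure $dx$ includes the thermal wavelengths. The molecule carries charges $q_\alpha$ at $\vec r+\omega\vec s_\alpha$, with $\sum q_\alpha=0$ and $|\vec s_\alpha|\le a$. Its dipole moment has magnitude $p_0>0$, and we set $p=\sum|q_\alpha||\vec s_\alpha|$.

The energy $H$ is a sum of pair terms $u=u_s+u_C$, where $u_C$ is the full Coulomb interaction. The term $u_s$ is infinite for $|\vec r-\vec r'|<d$, with $d>2a$. Outside this core it is bounded and Lipschitz, and it vanishes beyond a distance $r_c$. This covers SPC/E and TIP4P water with a cut and shifted Lennard-Jones term and an inner core.

The external potential $V(x)$ includes the chemical potential. We assume only that it is bounded below, and infinite when $\vec r$ lies outside a cube of side $L$. For a grand-canonical state $\nu$ with entropy $S(\nu)$, let
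\begin{align}
{\cal G}(\nu)&=\Big\langle H+\sum_iV(x_i)\Big\rangle_\nu-TS(\nu)\nonumber\\
&=\Omega[V]+T\,{\rm KL}(\nu\|\nu_V).\label{gibbs}
\end{align}
Here $\Omega[V]$ is the exact grand potential, $\nu_V$ is the equilibrium state, and KL is the relative entropy. The universal functional $F[\rho]$ is the infimum of $\langle H\rangle_\nu-TS(\nu)$ over states with density $\rho(x)$, so that~\cite{Evans}
\begin{equation}
\Omega[V]=\inf_\rho\Big\{F[\rho]+\int V\rho\,dx\Big\}.\label{dft}
\end{equation}

The charge density of a molecule is exactly $-\nabla\cdot\vec p_x$, where
\begin{equation}
\vec p_x=\sum_\alpha q_\alpha\,\omega\vec s_\alpha\int_0^1\delta_{\vec r+t\omega\vec s_\alpha}\,dt
\end{equation}
has total variation at most $p$. The polarization of a configuration is $\vec P=\sum_i\vec p_{x_i}$.

Let $\Pi_\parallel$ and $\Pi_\perp=1-\Pi_\parallel$ be the orthogonal projections onto longitudinal and transverse fields in $L^2(\mathbb R^3)$. We use two standard facts. The electrostatic energy of a polarization $\vec Q\in L^2$ is $2\pi\|\Pi_\parallel\vec Q\|^2$. By Newton's theorem, radial smearing does not change the interaction of two charge distributions, provided the smeared distributions lie in disjoint balls.

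\section{Construction of the functional}
Let $\eta_b$ be the normalized indicator of a ball of radius $b$. Choose a range $R\ge\max(2d,r_c)$ and set
\begin{gather}
\delta=\frac d2-a,\qquad w=\frac{18p^2}{\pi d^3\delta^3},\nonumber\\
m=\max\{1,\lceil\tfrac12\ln(\beta wR^3)\rceil\},\qquad b=\frac{R-d}{2m}.
\end{gather}
The smoothing kernel $\varphi$ is $\eta_\delta$ convolved $m$ times with $\eta_b$. The smeared molecule $\varphi*\vec p_x$ then lies within $a+\delta+mb=R/2$ of its oxygen. Define
\begin{equation}
\xi_x=\sqrt{4\pi}\,\Pi_\perp(\varphi*\vec p_x),\qquad \Xi=\sum_i\xi_{x_i}.
\end{equation}
The field $\sqrt{4\pi}\,\Xi$ is the smoothed electric displacement $\vec E+4\pi\vec P$ of the solvent.

Our reference fluid has energy $H_{\rm ref}=H+\frac12\|\Xi\|^2$. Apart from a constant per molecule, this is a sum of pair terms
\begin{equation}
u_{\rm ref}=u_s+(u_C-u_C^\varphi)+4\pi(\varphi*\vec p_x,\varphi*\vec p_y),\label{uref}
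\end{equation}
where $u_C^\varphi$ is the Coulomb interaction of the smeared molecules. All three terms vanish beyond $R$, the second by Newton's theorem. The first two form the usual truncated water model, and the third is our modification.

With $F_{\rm ref}$ the universal functional of this finite-range fluid, we propose
\begin{equation}
F_R[\rho]=F_{\rm ref}[\rho]-\frac12\Big\|\int\xi_x\,\rho(x)\,dx\Big\|^2.\label{FR}
\end{equation}
Let $\Omega_R[V]$ be the result of using $F_R$ in Eq.~(\ref{dft}). Write ${\rm Var}\,\Xi=\min_h\langle\|\Xi-h\|^2\rangle$ and $V_h(x)=V(x)-(h,\xi_x)$. The definitions give
\begin{align}
\Omega_R[V]&=\inf_\nu\{{\cal G}(\nu)+\tfrac12{\rm Var}_\nu\,\Xi\}\label{var}\\
&=\min_h\{\Omega_{\rm ref}[V_h]+\tfrac12\|h\|^2\}.\label{field}
\end{align}
The minimum exists because the number of molecules is bounded, so that $\Omega_{\rm ref}[V_h]$ is Lipschitz in $h$ and weakly continuous on bounded sets. We denote by $\nu_R$ the reference equilibrium state at a minimizing $h$.

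Equation~(\ref{field}) suggests a simple iteration: solve the reference problem in the potential $V_h$ and replace $h$ by $h'=\langle\Xi\rangle$. Since $\Omega_{\rm ref}$ is concave, each step lowers the objective by at least $\frac12\|h'-h\|^2$.

In the same notation, LMF theory subtracts from $H$ the energy $\frac12\|\Xi_\parallel\|^2$, with $\Xi_\parallel=\sqrt{4\pi}\,\Pi_\parallel(\varphi*\vec P)$, and restores it in mean field. Thus
\begin{equation}
\Omega_{\rm LMF}[V]=\inf_\nu\{{\cal G}(\nu)-\tfrac12{\rm Var}_\nu\,\Xi_\parallel\}.\label{lmf}
\end{equation}
Its functional is convex. Together the two theories bracket the exact answer,
\begin{equation}
\Omega_{\rm LMF}[V]\le\Omega[V]\le\Omega_R[V].\label{bracket}
\end{equation}

\section{Accuracy of the functional}
\textbf{Theorem 1.} \emph{For every $T$, $L$ and $V$,}
\begin{equation}
0\le\Omega_R[V]-\Omega[V]\le\Delta\equiv720\,m^4\,T\Big(1+\frac LR\Big)^3.\label{main}
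\end{equation}
\emph{Moreover, $T\,{\rm KL}(\nu_R\|\nu_V)\le\Delta$.}

Since $m=O(\ln R)$, the error per volume is $O(R^{-3}\ln^4R)$ for $L\ge R$. Nothing is assumed about the phase or the decay of correlations.

\emph{Proof.} By Eqs.~(\ref{gibbs}) and (\ref{var}), $\Omega_R-\Omega$ equals $T\,{\rm KL}(\nu_R\|\nu_V)$ plus half a variance. It therefore suffices to prove the upper bound. Minimizing over $\nu$ before $h$ gives the exact formula
\begin{equation}
\Omega_R-\Omega=-T\ln\max_h\big\langle e^{-\beta\|\Xi-h\|^2/2}\big\rangle_{\nu_V}.\label{exact}
\end{equation}
Let $X=\sqrt{4\pi}\,\varphi*\vec P$. Since $\|\Xi-\Pi_\perp h\|\le\|X-h\|$, replacing $\Xi$ by $X$ cannot increase the maximum.

First we bound the polarization. Put $Y=\sqrt{4\pi}\,\eta_\delta*\vec P$. Both $X$ and $Y$ are supported in a cube of side $L'=L+R$. The terms $\eta_\delta*\vec p_{x_i}$ lie in disjoint balls of diameter $d$, and there are $N\le6L'^3/\pi d^3$ of them. Young's inequality gives
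\begin{equation}
\|Y\|^2\le4\pi Np^2\|\eta_\delta\|^2=3Np^2/\delta^3\le wL'^3\label{Y}
\end{equation}
for every allowed configuration.

Next we expand in the real Fourier basis of this cube. The coefficients satisfy $X_j=\hat\eta_b(k_j)^mY_j$. Here
\[
\hat\eta_b(k)=\frac3{b|k|}\int_0^1t\sin(b|k|t)\,dt,
\]
so $|\hat\eta_b(k)|\le\min\{1,3/(2b|k|)\}$. Call a mode slow if every component of $k$ is at most $3e/2b$ in magnitude. All other modes have $X_j^2\le e^{-2m}Y_j^2$. Since $3e/2b\le6em/R$, the number of slow modes is
\begin{equation}
n_s\le3\Big(\frac{6emL'}{\pi R}+1\Big)^3\le715\,m^3(L'/R)^3.\label{count}
\end{equation}

Finally we bound the maximum from below by an average. Take $h_j=0$ on the fast modes. On the slow modes take independent centered Gaussians of variance $T(e^{2m}-1)$. Each slow mode then gives
\[
\mathbb E\,e^{-\beta(X_j-h_j)^2/2}=e^{-m}\exp(-\tfrac12\beta e^{-2m}X_j^2).
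\]
Multiplying over all modes and using $X_j^2\le Y_j^2$ for the slow ones,
\[
\mathbb E\,e^{-\beta\|X-h\|^2/2}\ge\exp\big(-mn_s-\tfrac12\beta e^{-2m}\|Y\|^2\big).
\]
Our choice of $m$ ensures $\beta we^{-2m}\le R^{-3}$. Equations~(\ref{exact})--(\ref{count}) now give $\Omega_R-\Omega\le(715m^4+\frac12)T(L'/R)^3$. \hfill$\square$

The attractive sign also makes a further improvement possible. If $h$ is real white noise of variance $T$, with law $\gamma$, Gaussian integration gives
\begin{equation}
e^{-\beta\Omega[V]}=\mathbb E_\gamma\,e^{-\beta\Omega_{\rm ref}[V_h]}
\end{equation}
exactly. In the manner of Feynman and Kleinert~\cite{FK}, let $\Omega_G$ be the infimum of $\mathbb E_{\gamma'}\Omega_{\rm ref}[V_h]+T\,{\rm KL}(\gamma'\|\gamma)$ over Gaussian laws $\gamma'$. The Gibbs inequality gives $\Omega\le\Omega_G$. Taking $\gamma'$ to be a shift of $\gamma$ and using concavity gives $\Omega_G\le\Omega_R$. Thus $\Omega_G$ also obeys Theorem 1, and it is exact whenever the reference responds linearly to $h$.

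\section{Comparison with other functionals}
We say that a functional $\tilde F$ has \emph{range $R$} if, for some continuous kernel $K$,
\begin{equation}
\tilde F[\rho+\rho']=\tilde F[\rho]+\tilde F[\rho']+\iint\rho(x)K(x,y)\rho'(y)\label{range}
\end{equation}
whenever the supports of $\rho$ and $\rho'$ are more than $R$ apart. The kernel may have any range. The class contains $F_R$, since a finite-range fluid is additive across a gap. It also contains LMF theory with the kernel $\varphi$, and weighted-density or neural functionals with finite windows plus any mean-field term.

Let $\tilde\Omega$ be the grand potential given by $\tilde F$, and let ${\cal E}=\sup_V|\tilde\Omega[V]-\Omega[V]|$. Below, $c$ and $C$ are positive constants depending only on the water model and $T$.

\textbf{Theorem 2.} \emph{Let $R\ge Cd$ and $L\ge CR$.}

(a) \emph{Every functional of range $R$ has ${\cal E}\ge cT(L/R)^3$.}

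(b) \emph{Every convex functional of range $R$ has ${\cal E}\ge cT(L/d)^3$.}

By (a), Theorem 1 is optimal up to the logarithms. By (b), the worst-case error per volume of a convex functional does not vanish as $R$ grows.

\emph{Proof.} We assume ${\cal E}<\infty$. We first show that such a functional misses the correlations across a gap, and then construct potentials for which these are large.

\emph{Step 1: reduction to a lattice gas.} Take two finite sets $A$ and $B$ of states $x_i$, called wells. The sets are more than $R$ apart, and no two wells are exactly $d$ apart. Surround each well by a small neighborhood of measure $\epsilon$. Set $V=v_i+T\ln\epsilon$ there and $V=\infty$ elsewhere.

As the neighborhoods shrink, $\Omega[V]$ converges uniformly in $v$ to the grand potential $\Gamma(v)$ of a lattice gas. Its Legendre transform $f(n)$ is the free energy at mean occupations $n$. It is finite only on the polytope spanned by the allowed configurations $\sigma$. In this step we omit errors that vanish uniformly with the size of the neighborhoods.

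Let $g(n)$ be the infimum of $\tilde F[\rho]+T\ln\epsilon\int\rho$ over densities supported in the neighborhoods with masses $n_i$. For all $v$,
\begin{equation}
\big|\inf_n\{g(n)+v\cdot n\}-\Gamma(v)\big|\le{\cal E}.\label{leg}
\end{equation}
In particular $g\ge f-{\cal E}$. The same holds for the functions $g_A,f_A$ and $g_B,f_B$ defined with one set of wells only. Equation~(\ref{range}) gives
\begin{equation}
g(n)=g_A(n_A)+g_B(n_B)+K(n_A,n_B).\label{add}
\end{equation}

For an allowed $\sigma_A$, put $v=-t(2\sigma_A-1)$ in Eq.~(\ref{leg}) for $A$ and let $t\to\infty$. This yields $n_A\to\sigma_A$ with $\limsup g_A(n_A)\le f_A(\sigma_A)+{\cal E}$, and likewise for $B$. Let $U$ be the true bilinear interaction between $A$ and $B$, so that $f(\sigma)=f_A(\sigma_A)+f_B(\sigma_B)+U(\sigma_A,\sigma_B)$. Since $f$ is lower semicontinuous, Eq.~(\ref{add}) and $g\ge f-{\cal E}$ imply
\[
K(\sigma_A,\sigma_B)\ge U(\sigma_A,\sigma_B)-3{\cal E}.
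\]
By bilinearity this holds on the two polytopes. Hence $g\ge f_\times-5{\cal E}$, where $f_\times=f_A+f_B+U$ is the free energy of the best state in which $A$ and $B$ are independent. Writing $\Gamma_\times(v)=\min_n\{f_\times(n)+v\cdot n\}$, we obtain
\begin{equation}
6{\cal E}\ge\Gamma_\times(v)-\Gamma(v).\label{a}
\end{equation}
If $\tilde F$ is convex, so is $g$. By Eq.~(\ref{leg}) and Legendre duality, its lower semicontinuous envelope is then at most $f+{\cal E}$. As $f_\times$ is lower semicontinuous,
\begin{equation}
6{\cal E}\ge f_\times(n)-f(n).\label{b}
\end{equation}

\emph{Step 2: two-state clusters.} A cluster is an $\ell\times\ell\times\ell$ cubic grid of wells with spacing $0.9d$ and $\ell$ even. Only nearest neighbors exclude each other. Each $2\times2\times2$ block holds at most four molecules, and holds four only on its even or its odd sites. Adjacent full blocks must have the same parity. A full cluster thus has exactly two configurations, labeled by a spin $s=\pm1$.

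Orient the dipoles along $+\hat z$ on even sites and $-\hat z$ on odd sites. The polarization of a full cluster is a fixed part plus $s\vec Q$, where $\vec Q$ has dipole moment $\ell^3p_0\hat z/2$ and total variation at most $\ell^3p/2$.

Form a pair from two clusters displaced by $2R\hat z$, one in $A$ and one in $B$. Place $M\ge c(L/R)^3$ pairs on a cubic lattice of spacing $DR$, with $D\ge8$ a constant fixed below. When all clusters are full, the energy is
\[
E_0+(\text{terms linear in the spins})-J\sum_{j=1}^Ms_js_j'+H',
\]
where $H'$ couples the spins of different pairs. If the clusters have diameter at most $\theta R$, expanding the dipolar kernel gives
\begin{equation}
J=\frac{\ell^6}{16R^3}\,[p_0^2+O(\theta)p^2].
\end{equation}
Fix $\theta$ so that the bracket is at least $p_0^2/2$.

To bound $H'$ we use Onsager's smearing argument~\cite{Onsager}. Convolve the spin-dependent polarization of pair $j$ with $\eta_{DR/4}$, and call the result $\vec Q_j$. These fields lie in disjoint balls, so
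\[
H'=2\pi\Big\|\Pi_\parallel\sum_j\vec Q_j\Big\|^2-2\pi\sum_j\|\Pi_\parallel\vec Q_j\|^2.
\]
Both terms lie between $0$ and $2\pi\sum\|\vec Q_j\|^2\le96M\ell^6p^2/(DR)^3$. We fix $D$ so that $|H'|\le MJ/100$.

\emph{Step 3: part (a).} For large $R$ we can choose $\ell$, of order $R^{1/2}$, with $\frac12\le\beta J\le1$. Choose $v$ to cancel the linear terms. Then lower all $v_i$ by $t\to\infty$, which restricts both $\Gamma$ and $\Gamma_\times$ to full clusters. Up to a common constant,
\[
\Gamma\le-MT\ln(4\cosh\beta J)+MJ/100.
\]
A spin of mean $\bar s$ has entropy at most $\ln2-\bar s^2/2$, and $J\bar s\bar s'\le T(\bar s^2+\bar s'^2)/2$. Subadditivity of entropy therefore gives
\[
\Gamma_\times\ge-2MT\ln2-MJ/100.
\]
Since $\ln\cosh\frac12>0.12$, Eq.~(\ref{a}) yields $6{\cal E}\ge MT/10$.

\emph{Step 4: part (b).} Take $\ell$ as large as $\theta$ allows, so that $J\ge cT(R/d)^3$. Set every $n_i=\frac12$. This forces all clusters to be full and all spins to have mean zero. Choosing $s_j=s_j'$ at random shows that $f\le E_0-0.99MJ$. If $A$ and $B$ are independent then $\langle s_js_j'\rangle=0$, so $f_\times\ge E_0-0.01MJ-2MT\ln2$. Equation~(\ref{b}) gives $6{\cal E}\ge M(0.98J-2T\ln2)$. \hfill$\square$

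These examples use arbitrarily deep wells. For LMF theory, logarithmic depth is already enough to violate the bound of Theorem 1.

\textbf{Theorem 3.} \emph{Define LMF theory by Eq.~(\ref{lmf}), with either our $\varphi$ or a Gaussian of width $R$. For $L=R\ge Cd$ there is a potential $V\ge-CT\ln(R/d)$ such that}
\[
\Omega[V]-\Omega_{\rm LMF}[V]\ge cT(R/d)^2.
\]
For the same potential, our error is $O(\ln^4R)$.

\emph{Proof.} Take one cluster with $\ell$ of order $R/d$. Give the even and odd wells the dipoles $p_0(\sqrt{1-\vartheta^2},0,\pm\vartheta)$, with $\vartheta=\ell^{-1/2}$. Neighborhoods of diameter $d\ell^{-6}$ reproduce all lattice-gas energies to $O(1)$, and have $|\ln\epsilon|\le C\ln\ell$.

Give each block $i$ its own spin $s_i$. Define a formal energy $E(s)$ by filling each block according to its spin and replacing infinite block--block terms by zero. This is a quadratic function of the spins. Its linear coefficients are $O(\ln\ell)$, and we cancel them with $v$. We then lower every well by $t$. The result is
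\[
E(s)=E_0+\sum_{i<j}J_{ij}(s_is_j-1).
\]
The spin-dependent polarization of a block has dipole moment $4\vartheta p_0\hat z$. For blocks $r$ lattice units apart, Taylor expansion therefore gives
\[
|J_{ij}|\le C(\vartheta^2r^{-3}+\vartheta r^{-4}+r^{-5}).
\]

Let $I(s)$ count adjacent blocks with opposite spins. Joining blocks by monotone lattice paths shows that at most $|\vec r|_1I(s)$ pairs with displacement $\vec r$ have opposite spins. Summing over $\vec r$,
\[
E_0-E(s)\le C(\vartheta^2\ell+\vartheta\ln\ell+1)I(s)\le CI(s).
\]

Now consider an allowed configuration in which $q$ blocks are not full, and assign those blocks spin $+1$. Then $I\le6q$. Each such block lacks at least one molecule, and its other energy terms total $O(\ln\ell)$. The energy is thus at least $E_0+q(t-C\ln\ell)$. There are at most $2(2^{14}\ell^3)^q$ such configurations, because each defective block has at most $2^8$ fillings and the full blocks form at most $6q+1$ connected components. Taking $t$ to be a large multiple of $T\ln\ell$ gives $\Omega\ge E_0-O(1)$.

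In Eq.~(\ref{lmf}), let $\nu$ be the equal mixture of the two full configurations, with molecules uniform in their wells. Then ${\cal G}(\nu)\le E_0+O(1)$. Half the difference of the two mean polarizations has Fourier transform
\[
\sum_ie^{-i\vec k\cdot\vec r_i}\,[4\vartheta p_0\hat z+O(pd|k|)]+o(1).
\]
For $|k|\le c/R$ and $|k_z|\ge|k|/2$, its longitudinal part has magnitude at least $c\vartheta\ell^3p_0$, and $\hat\varphi\ge\frac12$. Plancherel's theorem gives ${\rm Var}_\nu\,\Xi_\parallel\ge c\vartheta^2\ell^6p_0^2/R^3\ge cT(R/d)^2$. \hfill$\square$

\section{Application to hydration of hard spheres}
A solvation free energy is the difference of the grand potentials with and without the solute. Both errors lie in $[0,\Delta]$, so the error of the difference is at most $\Delta$.

Consider a hard sphere of radius $r_s$ in a container of side $L=\kappa r_s\ge R$. Let $\gamma_s$ be its exact solvation free energy per unit area in that container, and $\gamma_{s,R}$ the value from our functional. Theorem 1 gives
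\begin{equation}
|\gamma_{s,R}-\gamma_s|\le460\,\kappa^3m^4\,T\,r_s/R^3.
\end{equation}
At fixed $\kappa$, the surface tension is therefore asymptotically exact when $R$ grows as $r_s^\alpha$ with any $\frac13<\alpha<1$. The range may be far smaller than the solute. The bound holds at liquid--vapor coexistence and whether or not the sphere dries.

\section{Application to hydration of inert gas atoms}
The potential of an inert gas atom enters Eq.~(\ref{field}) with its full orientation dependence, so no rule for averaging over orientations is needed. For atoms at arbitrary fixed positions with concentration $c_s$, and $L\ge R$, the error per atom is at most $5760\,m^4T/c_sR^3$. This bound does not grow with the size of the system.

Infinite dilution requires a hypothesis on the true liquid. Let $W$ be the Boltzmann factor for inserting one atom, averaged over its position in the container. The hydration free energy is $-T\ln\langle W\rangle$. Suppose that, uniformly in $L$,
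\begin{equation}
\ln\big\langle e^{zL^3(W-\langle W\rangle)}\big\rangle\le\tfrac12\chi z^2L^3\quad\text{for }|z|\le z_0.\label{hyp}
\end{equation}
This bounds the curvature of the pressure as a function of the activity $z$ of an ideal solute. We expect it away from phase boundaries, but do not prove it.

Theorem 1 gives ${\rm KL}(\nu_R\|\nu_V)\le\zeta L^3$, with $\zeta=5760\,m^4/R^3$. The entropy inequality and Eq.~(\ref{hyp}) then bound $|\langle W\rangle_{\nu_R}-\langle W\rangle|$ by $\zeta/z+\chi z/2$ for $0<z\le z_0$. Once $2\zeta\le\chi z_0^2$, we obtain
\begin{equation}
|\langle W\rangle_{\nu_R}-\langle W\rangle|\le\sqrt{2\chi\zeta}=O(R^{-3/2}\ln^2R).
\end{equation}
Here $\langle W\rangle_{\nu_R}$ follows from reference calculations with $h$ frozen at its solute-free value.

A simple inequality also bears on the results of Ref.~\cite{PRBA}. There the orientational minimum $V_{\min}(\vec r)$ gives $0.17$~eV for argon and $0.18$~eV for krypton, against measured values of $0.09$ and $0.07$~eV. The excess was attributed to orientational ordering. However, $V\ge V_{\min}$ implies $\Omega[V]\ge\Omega[V_{\min}]$, and a density-only theory is exact in principle for $V_{\min}$. Restoring the orientation dependence can only raise the exact free energy. The excess must instead come from the approximate functional or from the interaction potential.

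\section{Conclusions and future directions}
We have constructed a functional for water that converges for all solutes and in all phases, at a rate within logarithms of the best possible for its range. The LMF treatment of electrostatics admits no such guarantee. The change required is one finite-range term in the reference fluid, together with a mean field in the displacement.

Three limitations remain. First, $F_{\rm ref}$ must be learned or approximated, as in current range-separated theories. By Eq.~(\ref{field}), a uniform error in its grand potential adds to $\Delta$. Second, the constant in Theorem 1 is too large to be informative at nanometer ranges, where the bracket~(\ref{bracket}) is the more useful control. Third, our comparison concerns worst cases. We do not claim that $\Omega_R$ is numerically closer than LMF theory for ordinary solutes. The large transverse susceptibility of water may make the correction $\Omega_G$ important there. Numerical tests and the sharp power of the logarithm are left for future work.

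\end{document}
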